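# The Direct Coupling of Light Quarks to Heavy Di-quarks at Next-to-Leading Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** When $m_Qv_{\rm rel}^2\gg\Lambda_{QCD}$, the finite size of a heavy di-quark shows up at low energy as a contact interaction with the light quarks. An and Wise found its coefficient at tree level, neglecting logarithms of $v_{\rm rel}$. We calculate the complete ${\cal O}(\alpha_s)$ correction for arbitrary heavy quark masses, and sum the leading and next-to-leading logarithms of $v_{\rm rel}$. The anomalous scaling of the interaction starts at the binding energy and not at the inverse Bohr radius, which changes the known result already at leading logarithmic order. At next-to-leading logarithmic order a second operator appears, coupling the di-quark to the light quark number. We also give the leading correction in $\Lambda_{QCD}/(m_Qv_{\rm rel}^2)$ in closed form.

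## I. Introduction

Two sufficiently heavy quarks form a small color anti-triplet Coulombic bound state. To the light degrees of freedom in a $\Xi_{QQq}$ baryon or a $T_{QQ\bar q\bar q}$ tetraquark it looks like a single heavy antiquark [1]. For $m_Qv_{\rm rel}^2\gg\Lambda_{QCD}$ its excitations can be integrated out, leaving a version of HQET with a di-quark field $S$. In the rest frame, the leading effects of its size are

$$
\Delta{\cal L}=C\,(S^\dagger\bar T^AS)\,\rho^A+C_0\,(S^\dagger S)\,\rho^0,\qquad 
\rho^A=\sum_q\bar q\gamma^0t^Aq,\quad \rho^0=\sum_q\bar q\gamma^0q. \tag{1.1}
$$

Here $t^A$ and $\bar T^A$ are the generators for the light quark and the di-quark. These operators are $O_-/6$ and $O_1$ in the notation of An and Wise [2]. They matched at tree level at a scale $\mu_s\sim m_Qv_{\rm rel}$ and found $C_0=0$ and

$$
C_{AW}(\mu)=\frac{9\pi}{8}\frac{1+\xi^2}{\alpha_s(\mu_s)\mu_Q^2}\left[\frac{\alpha_s(\mu)}{\alpha_s(\mu_s)}\right]^{1-p},\qquad p=\frac{13}{2\beta_0}. \tag{1.2}
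$$

We have defined $\mu_Q=m_1m_2/(m_1+m_2)$, $\xi=(m_2-m_1)/(m_1+m_2)$ and $\beta_0=11-\frac23n_q$.

The theory that keeps the di-quark excitations, pNRQCD, was constructed in [3,4]. It has been used for corrections to hyperfine splittings [5] and for the short distance form of the Born-Oppenheimer potentials [6]. Finite size effects have also been studied in potential models [7]. We know of no calculation of eq. (1.1) beyond eq. (1.2).

In this paper we separate the scales $m_Qv_{\rm rel}$ and $m_Qv_{\rm rel}^2$. Counting $v_{\rm rel}\sim\alpha_s$, we find all corrections to $C$ and $C_0$ at the lower scale of relative order $(\alpha_s\ln v_{\rm rel})^k$ and $\alpha_s(\alpha_s\ln v_{\rm rel})^k$, for every $k\geq0$. This takes a one-loop correction to the wave-function, a one-loop matching calculation similar to the Lamb shift, and two-loop anomalous dimensions between the two scales. We use pole masses, $\overline{\rm MS}$ subtraction and a fixed number $n_q$ of massless flavors.

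## II. The ground state color $\bar 3$ di-quark

Through one loop the two potentials are $V_{\bar3}=-\frac23\alpha_V/r$ and $V_6=\frac13\alpha_V/r$, where [8]

$$
\alpha_V=\alpha_s(\mu)\Big\{1+\frac{\alpha_s}{4\pi}\big[a_1+2\beta_0\ln(\mu re^{\gamma_E})\big]\Big\},\qquad a_1=\frac{31}{3}-\frac{10}{9}n_q. \tag{2.1}
$$

Let $h_R={\bf p}^2/2\mu_Q+V_R$. At leading order the ground state is $\phi\propto e^{-r/a_0}$, with energy $-E_B$. We fix the scales by

$$
a_0=\frac{3}{2\alpha_S\mu_Q},\qquad E_B=\frac{1}{2\mu_Qa_0^2},\qquad \mu_s=\frac{2}{a_0},\qquad \alpha_S\equiv\alpha_s(\mu_s). \tag{2.2}
$$

The correction to $\langle r^2\rangle$ follows from the method of Dalgarno and Lewis [9]. In atomic units $F=\frac{11}{2}-r^2-\frac13r^3$ satisfies $(h_{\bar3}+\frac12)F\phi=(3-r^2)\phi$ and $\langle F\rangle=0$. A change in the potential therefore gives $\delta\langle r^2\rangle=2\langle F\,\delta V\rangle$. Since

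$$
\langle F/r\rangle=3,\qquad \langle F\ln(2re^{\gamma_E})/r\rangle=\tfrac{11}{2}-\tfrac{11}{4}-\tfrac{25}{12}=\tfrac23,
$$

we have

$$
\langle r^2\rangle=3a_0^2\Big[1-\frac{\alpha_S}{2\pi}\Big(a_1+\frac49\beta_0\Big)\Big]. \tag{2.3}
$$

We will also need averages over the p-wave states reached by a dipole transition. With $x_R=(h_R+E_B)/E_B$, define at leading order

$$
M_j^R=\frac{\langle r^i\,x_R^{\,j}\,r^i\rangle}{\langle r^2\rangle},\qquad \ell_R=\frac{\langle r^i\ln x_R\;r^i\rangle}{\langle r^2\rangle}. \tag{2.4}
$$

Put $\sigma=1$ for the anti-triplet and $\sigma=5/2$ for the sextet. Acting on $\psi=r^i\phi$ in atomic units,

$$
x_R\psi=\frac{2\sigma}{r}\psi,\qquad x_R^{-1}\psi=\frac{r+2/\sigma}{2(\sigma+1)}\,\psi .
$$

These give

$$
M_1=\sigma,\quad M_2=\frac{4\sigma^2}{3},\quad M_{-1}=\frac{4+5\sigma}{4\sigma(\sigma+1)},\quad M_{-2}=\frac{8+20\sigma+15\sigma^2}{8\sigma^2(\sigma+1)^2}. \tag{2.5}
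$$

The moments determine the Bethe logarithms $\ell_R$ accurately enough for any application. Let $d\nu(x)$ be the spectral probability measure in eq. (2.4). The fourth derivative of $x\ln x$ is positive, so two-point Gaussian quadrature with weight $d\nu/x$ bounds $\ell_R$ from below. The fourth derivative of $x^2\ln x$ is negative, so the weight $d\nu/x^2$ bounds it from above. The nodes are the zeros of the following polynomials.

| $R$ | lower bound | upper bound |
|---|---|---|
| $6$ | $x^2-8x+\frac{35}{3}$ | $x^2-\frac{29}{5}x+7$ |
| $\bar3$ | $x^2-4x+\frac83$ | $x^2-\frac{14}{5}x+\frac85$ |

Each bound is the average of $\ln x$ over the two nodes, with weights fixed by $M_0=1$ and $M_1=\sigma$. The result is

$$
0.812<\ell_6<0.827,\qquad -0.080<\ell_{\bar3}<-0.070. \tag{2.6}
$$

## III. Matching

### A. The scale $m_Qv_{\rm rel}$

Let $T_1^A$ and $T_2^A$ be the heavy quark color generators, and put $T=T_1+T_2$ and $N=T_1-T_2$. The operator $T$ preserves the color representation, while $N$ interchanges $\bar3$ and $6$. Multipole expanding about the center of mass and using ${\bf D}\cdot{\bf E}^A=g\rho^A$, the relevant part of the pNRQCD Hamiltonian is

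$$
H=h+T^AgA_0^A-\frac12(\xi T^A+wN^A)\,{\bf r}\cdot g{\bf E}^A-\frac{g^2r^2}{24}\big[(\xi^2+z)\bar T^A\rho^A+z_0\rho^0\big]. \tag{3.1}
$$

At tree level $w=z=1$ and $z_0=0$. The expectation value of the last term then reproduces eq. (1.2) at $\mu=\mu_s$.

The dependence on $\xi$ in eq. (3.1) is not renormalized. The static problem does not involve the masses, and about the midpoint of the two quarks exchange symmetry forbids a dipole that is diagonal in color. The terms with $\xi$ arise only from moving the origin by $\xi{\bf r}/2$.

The operators omitted from eq. (3.1) do not affect $C$ or $C_0$ at our accuracy:

- At order $r^2$, the traceless quadrupole vanishes in an s-wave. A $\bar3\to6$ operator cannot return to the $\bar3$ without costing another multipole.
- Terms of order ${\bf r}/m_Q$, including the product of a dipole and a $1/m_Q$ operator, are odd under ${\bf r}\to-{\bf r}$.
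- Terms of order $1/m_Q^2$ or $\alpha_s|{\bf r}|/m_Q$ are smaller by $\alpha_s^2$. Their logarithms start at relative order $\alpha_s^3$.

There is no one-loop correction to $w$, $z$ or $z_0$. In Coulomb gauge, graphs involving only one heavy line are scaleless, and instantaneous exchanges just iterate eq. (3.1). In the remaining graphs one gluon attaches to each static line, and so carries no energy. These two gluons cannot join a third Coulomb gluon, because there is no $A_0^3$ vertex. If they join a transverse gluon, or both attach to the light quark, they produce only the spatial current $\bar q\boldsymbol\gamma q$. Hence

$$
w(\mu_s)=1+{\cal O}(\alpha_s^2),\qquad z(\mu_s)=1+{\cal O}(\alpha_s^2),\qquad z_0(\mu_s)={\cal O}(\alpha_s^2). \tag{3.2}
$$

The analogous property of the quarkonium dipole coupling is known [10].

### B. The scale $m_Qv_{\rm rel}^2$

Next we integrate out the excited states, using the Euclidean background field method [11] in $n=3-2\epsilon$ spatial dimensions. Take a constant light quark field and a static potential $U^A=gA_4^A$ obeying the field equation $\nabla^2U^A=ig^2\rho^A$. Choose $U=\nabla U=0$ at the di-quark. The background then couples to neither the monopole nor the dipole vertex, and the tree level energy is

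$$
E_{\rm tree}=\frac{1+\xi^2}{8n}\langle r^2\rangle\,\bar T^A\,i\nabla^2U^A. \tag{3.3}
$$

Loops in the low energy theory are scaleless, as are loops containing the $r^2$ vertex. What remains is the exchange of one gluon between two dipole vertices,

$$
\delta E=\frac{g^2}{n}\int\frac{d\omega}{2\pi}\Big\langle d^{Ai}\frac{1}{h+E_B-i\omega}d^{Bi}\Big\rangle\Pi^{AB}(\omega),\qquad {\bf d}^A=\frac{\bf r}{2}(\xi T^A+N^A). \tag{3.4}
$$

Here $\Pi^{AB}$ is the Fourier transform of $\langle G^A_{i4}(\tau)G^B_{i4}(0)\rangle$ at zero spatial separation, to first order in the background. We write $U$ and $\rho$ as adjoint matrices, $U^{AB}=-if^{ABC}U^C$, and define

$$
P=\omega^2+{\bf l}^2,\qquad I_j=\int\frac{d^nl}{(2\pi)^n}\frac1{P^j},\qquad K=(n-1)(4-n).
$$

The identities $\int_l{\bf l}^2/P^{j+1}=nI_j/2j$ and $(n-1)\omega^2I_3=KI_2/4$ reduce everything to $I_2$.

In background Feynman gauge the gluon kinetic operator is $-D^2\delta_{\mu\nu}-2[D_\mu,D_\nu]$. At first order in $U$ its diagonal entries change by $2\omega U$, and its $i4$ and $4i$ entries by $\mp2i\partial_iU$. For a Fourier component of $U$ with momentum ${\bf k}$ this gives

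$$
\Pi_g=-2\omega U\int_l\frac{{\bf l}^2+n\omega^2+\frac34k^2}{(P+k^2/4)^2-({\bf l}\cdot{\bf k})^2}\;\longrightarrow\;\Big(1-\frac K6\Big)\omega I_2\nabla^2U. \tag{3.5}
$$

In the last step we kept the term of order $k^2$, the only one present for our background.

The background quark field adds to the kinetic operator

$$
-\frac{ig^2l_\lambda}{P}\,\bar q\,\big(t^At^B\gamma_\mu\gamma_\lambda\gamma_\nu-t^Bt^A\gamma_\nu\gamma_\lambda\gamma_\mu\big)q,\qquad l_4=\omega.
$$

This is contracted with $\sum_ie^i_\mu e^i_\nu$, where $e^i_\mu=l_i\delta_{\mu4}-\omega\delta_{\mu i}$. That tensor is symmetric, so only $[t^A,t^B]$ survives and $C_0$ receives no contribution. Using $e^i\cdot l=0$ and $\sum_i(e^i)^2={\bf l}^2+n\omega^2$,

$$
\Pi_q=ig^2\rho\,\omega\int_l\frac{{\bf l}^2+n\omega^2}{P^3}=\Big(1+\frac K4\Big)\omega I_2\nabla^2U. \tag{3.6}
$$

The sum is

$$
\Pi=\Big(2+\frac K{12}\Big)\omega I_2\nabla^2U=\Big(\frac{13}{6}+\frac\epsilon6+\dots\Big)\omega I_2\nabla^2U. \tag{3.7}
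$$

As a check we repeat the calculation in the gauge where the fluctuation of $A_4$ vanishes. There the propagator is ${\cal G}_{ij}=(\delta_{ij}+l_il_j/\omega^2)/P$, and

$$
\Pi_g=-2\omega^3U\int_l{\rm tr}\,{\cal G}({\bf l}+{\bf k}){\cal G}({\bf l}),\qquad \Pi_q=ig^2\rho\,\omega^3\int_l\frac{{\rm tr}\,{\cal G}^2}{P}.
$$

The coefficients of $\omega I_2\nabla^2U$ become $2-\frac{2}{2-n}-\frac K6$ and $\frac2{2-n}+\frac K4$. Their sum agrees with eq. (3.7) for all $n$.

For an intermediate state with excitation energy $\Delta$, the frequency integral is

$$
\int\frac{d\omega}{2\pi}\frac{\omega I_2}{\Delta-i\omega}=\frac{i\,\Gamma(\frac12+\epsilon)\,\Delta^{-2\epsilon}}{2(4\pi)^{3/2-\epsilon}\sin\pi\epsilon}\;\longrightarrow\;\frac{i}{16\pi^2}\Big(\frac1\epsilon+2\ln\frac{\mu}{2\Delta}\Big), \tag{3.8}
$$

where the arrow includes the $\overline{\rm MS}$ factor. The color factors are

$$
-if^{ABC}T^AT^B=-if^{ABC}N^AN^B=\tfrac32T^C,
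$$

since the cross terms in $N^AN^B$ cancel. So anti-triplet intermediate states enter with weight $\xi^2$, and sextet states with weight one. The pole is proportional to the $n$-dimensional expression (3.3). Subtracting it,

$$
C(\mu)=\frac{\pi\alpha_s(\mu)}{6}\langle r^2\rangle\Big[\xi^2+z(\mu)+(1+\xi^2)\frac{13\alpha_s}{4\pi}\ln\frac{\mu}{\mu_*}\Big],\qquad C_0(\mu)=\frac{\pi\alpha_s(\mu)}{6}\langle r^2\rangle z_0(\mu), \tag{3.9}
$$

where

$$
\mu_*=2E_B\exp\Big(\bar\ell-\frac1{26}\Big),\qquad \bar\ell=\frac{\ell_6+\xi^2\ell_{\bar3}}{1+\xi^2}. \tag{3.10}
$$

For equal masses $\mu_*\simeq4.4E_B$.

The logarithm gives a second check. The coefficient $C/g^2$ must run like the HQET Darwin term, whose anomalous dimension is $\frac{13}{3}C_A\,\alpha_s/4\pi$ [12], and it does. Equations (3.5) and (3.6) even reproduce separately the entries $\frac43C_A$ and $3C_A$ of [12].

## IV. Running

The dipole loop already supplies the whole one-loop $\mu$ dependence of $C/g^2$. Between $\mu_s$ and $\mu_*$, therefore, the anomalous dimension of the $r^2$ operator is cancelled by the mixing of two dipoles into it. The one-loop term in $\mu\,dz/d\mu$ is $(13\alpha_s/4\pi)(z-w^2)$, and it vanishes for the initial values (3.2). The running in this range is driven by two-loop terms.

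We obtain them from the coefficient of $L=\ln(1/\mu r)$ in the order $\alpha_s^2$ matching of two static quarks onto eq. (3.1). Since the one-loop correction vanishes, only a single logarithm occurs.

Write each color factor in terms of symmetrized products of $T_1$'s and of $T_2$'s. Terms that involve only one quark are scaleless. For terms bilinear in $T_1$ and $T_2$, charge conjugation allows only $f^{ABC}T_1^AT_2^B\propto i[T_1\cdot T_2,N^C]$. This has no diagonal matrix element, and it changes only the phase of the $\bar3\to6$ coupling.

That leaves the trilinear terms, which have two sources in Coulomb gauge. First, a Coulomb exchange between the heavy quarks can occur between the two heavy vertices of the light quark box graph. This gives the potential times the frequency derivative of the box. That derivative is the Fourier transform of $1/{\bf l}^6$, which is proportional to $r^3$ and has no logarithm.

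Second, there are graphs in which a tree of gluon and light quark lines attaches to the heavy quarks at three points. Symmetrizing the colors removes the time ordering, so each heavy quark supplies the static field $gA_0^A=\Phi^A_k=\alpha_sT_k^A/|{\bf x}-{\bf x}_k|$. We classify these graphs by the number of gluons on the light quark line.

**Three gluons.** Let $\tau_k=T_k^At^A$, and let $\hat{\bf n}_k$ be the unit vector along ${\bf x}-{\bf x}_k$. At zero energy the light quark propagator acts as

$$
(\boldsymbol\alpha\cdot{\bf p})^{-1}\,t^A\Phi^A_k=-i\boldsymbol\alpha\cdot\nabla\chi_k,\qquad \chi_k=-\tfrac12\alpha_s\tau_k|{\bf x}-{\bf x}_k|.
$$

The spin dependent part of third order perturbation theory vanishes by axial symmetry. The rest is

$$
\delta H_3=\frac{\alpha_s^3}{4}\sum_{jkl}q^\dagger\tau_j\tau_k\tau_l\,q\int d^3x\,\frac{\hat{\bf n}_j\cdot\hat{\bf n}_l}{|{\bf x}-{\bf x}_k|}. \tag{4.1}
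$$

There is no logarithm for $j=l$. For $j\ne l$, put the origin at ${\bf x}_k$. The angular average of $\hat{\bf n}_1\cdot\hat{\bf n}_2$ is $1-r^2/3x^2$ for $x>r$, so the integral contains $-\frac{4\pi}3r^2L$. Thus

$$
\delta H_3=-\frac\pi3\alpha_s^3r^2L\;q^\dagger\big(\{\tau_1^2,\tau_2\}+\{\tau_2^2,\tau_1\}\big)q. \tag{4.2}
$$

With the heavy generators symmetrized, $\tau_k^2=\frac29+\frac5{12}\tau_k$. Define $W^A=d^{ABC}T_1^BT_2^C$. In the anti-triplet $W=-\frac56\bar T$ and $T_1\cdot T_2=-\frac23$, so the color factor in eq. (4.2) is

$$
\tfrac49\,\bar T\cdot t+\tfrac56\big(\tfrac13T_1\cdot T_2+W\cdot t\big)=-\tfrac14\,\bar T\cdot t-\tfrac5{27}.
$$

Comparing with eq. (3.1),

$$
\delta z=-\tfrac12\alpha_s^2L,\qquad \delta z_0=-\tfrac{10}{27}\alpha_s^2L. \tag{4.3}
$$

**Two gluons.** One of the two is a transverse field ${\bf A}$ produced by two Coulomb fields. The spin independent part is proportional to $\int{\bf A}\cdot\nabla\chi=0$. The spin dependent part, $\int{\bf A}\times\nabla\chi$, vanishes by rotation and reflection symmetry about ${\bf r}$.

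**One gluon.** This is the graph responsible for the three-body static force [8], with one source replaced by the background. Integrating out the transverse gluon gives

$$
\delta H_1=-\frac1{2g^2}\int d^3x\;{\bf j}_T^A\frac{1}{-\nabla^2}{\bf j}_T^A,\qquad {\bf j}^A=f^{ABC}\Phi^B\nabla\Phi^C, \tag{4.4}
$$

where $\Phi$ is the sum of $\Phi_1$, $\Phi_2$ and the background potential. Up to gradients, the cross terms in ${\bf j}$ are $2f^{ABC}\Phi_1^B\nabla\Phi_2^C$ and $-2f^{ABC}\Phi_k^Bg{\bf E}^C$. In our background ${\bf E}({\bf x})={\bf E}({\bf x}_k)+\frac13g\rho\,({\bf x}-{\bf x}_k)$. The second term times $\Phi_k$ is a gradient, so only ${\bf E}({\bf x}_k)$ contributes.

Set ${\bf x}_1=0$ and ${\bf s}={\bf x}_2-{\bf x}_1$, and let ${\cal P}$ be the transverse projector. At small $k$, the nonanalytic part of the transverse Fourier transform of $|{\bf x}|^{-1}\nabla|{\bf x}-{\bf s}|^{-1}$ is

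$$
(4\pi)^2\,{\cal P}_{im}s_j\int\frac{d^3l}{(2\pi)^3}\frac{l_ml_j}{{\bf l}^2({\bf k}-{\bf l})^2}=-\frac{\pi^2}{4}\,k\,({\cal P}{\bf s})_i .
$$

The analytic terms give a power divergence or vanish on angular averaging. The logarithm comes from

$$
\int\frac{d^3k}{(2\pi)^3}\,\frac{4\pi}{k^4}\Big(-\frac{\pi^2}{4}k\Big)\frac23\,{\bf s}=-\frac\pi3L\,{\bf s}.
$$

Including the couplings,

$$
\delta H_1=-\frac{\alpha_s^2L}{3}\,X_1^A\,({\bf x}_2-{\bf x}_1)\cdot g{\bf E}^A({\bf x}_1)+(1\leftrightarrow2), \tag{4.5}
$$

where

$$
X_1^E=\tfrac12f^{ABC}f^{ADE}\{T_1^B,T_1^D\}T_2^C=\tfrac12T_2^E+\tfrac34W^E .
$$

Now expand about the midpoint, ${\bf E}({\bf x}_{1,2})={\bf E}\pm g\rho\,{\bf r}/6$. We have $X_2-X_1=\frac12N$, and in the anti-triplet $X_1+X_2=-\frac34\bar T$. Therefore

$$
\delta w=\tfrac13\alpha_s^2L,\qquad \delta z=\alpha_s^2L. \tag{4.6}
$$

Both logarithms can be checked against exact solutions in the Coulomb field of quark 1, treating its color as classical.

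- Equation (4.2) multiplies the coupling of quark 2 by $(\mu r)^{-\alpha_s^2\tau_1^2}$. This is the behavior $r^{2\gamma-2}$ of the Dirac s-wave density, with $\gamma=(1-\alpha_s^2\tau_1^2)^{1/2}$.
- For a gluon of charge $\kappa$ in that field, eq. (4.5) multiplies the dipole by $(\mu r)^{-\alpha_s^2\kappa^2/3}$. The $j=1$ solution of the linearized Yang-Mills equations has exponent $(\frac94-\alpha_s^2\kappa^2)^{1/2}-\frac32$, which agrees. Its branch point is the instability found by Mandula [13].

The operator multiplying $g^2z_0$ has no one-loop anomalous dimension [2]. Collecting eqs. (4.3) and (4.6), the renormalization group equations are

$$
\mu\frac{dw}{d\mu}=-\frac{\alpha_s^2}{3},\qquad 
\mu\frac{dz}{d\mu}=\frac{13\alpha_s}{4\pi}(z-w^2)-\frac{\alpha_s^2}{2},\qquad 
\mu\frac{d(\alpha_sz_0)}{d\mu}=\frac{10}{27}\alpha_s^3. \tag{4.7}
$$

The combination $y=z-w^2$ obeys $dy/d\alpha_s=-py/\alpha_s-\pi/(3\beta_0)$, so all three integrate in closed form. With $\alpha_*=\alpha_s(\mu_*)$ and the initial values (3.2),

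$$
z(\mu_*)=1+\frac{4\pi}{3\beta_0}(\alpha_*-\alpha_S)-\frac{2\pi}{3(2\beta_0+13)}\Big[\alpha_*-\alpha_S\Big(\frac{\alpha_S}{\alpha_*}\Big)^{p}\Big]. \tag{4.8}
$$

Inserting the solutions and eq. (2.3) into eq. (3.9), we obtain

$$
\boxed{\;C(\mu_*)=\frac{9\pi}{8\mu_Q^2}\,\frac{\alpha_*}{\alpha_S^2}\Big[1-\frac{\alpha_S}{2\pi}\Big(\frac{137}{9}-\frac{38}{27}n_q\Big)\Big]\big[\xi^2+z(\mu_*)\big]\;} \tag{4.9}
$$

$$
\boxed{\;C_0(\mu_*)=-\frac{5\pi^2}{12\beta_0\mu_Q^2}\Big(\frac{\alpha_*^2}{\alpha_S^2}-1\Big)\;} \tag{4.10}
$$

These are our main results. The coupling $\alpha_*$ in them should be obtained from $\alpha_S$ with the two-loop beta function. The omitted terms are of order $\alpha_s^2(\alpha_s\ln v_{\rm rel})^k$ relative to $C$.

Below $\mu_*$ the evolution is that of a static antiquark. At one loop $C\propto\alpha_s(\mu)^{1-p}$ and $C_0$ is constant, so

$$
\frac{C}{C_{AW}}=\Big(\frac{\alpha_*}{\alpha_S}\Big)^{13/2\beta_0}\Big[1-\frac{\alpha_S}{2\pi}\Big(a_1+\frac49\beta_0\Big)\Big]\frac{\xi^2+z(\mu_*)}{\xi^2+1}. \tag{4.11}
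$$

The first factor is a leading logarithmic correction to eq. (1.2). We have not computed the two-loop evolution below $\mu_*$. It is independent of the structure of the di-quark, and is not needed if the matrix elements are taken at $\mu_*$.

## V. A Constituent Quark Model Estimate

In the model used in [2], eq. (1.1) shifts the masses by

$$
\Delta m_\Xi=\big(\tfrac43C-C_0\big)\,n_q({\bf 0}),\qquad \Delta m_T=\big(\tfrac23C+C_0\big)\,n_{\bar q}({\bf 0}), \tag{5.1}
$$

where $n_q({\bf 0})$ and $n_{\bar q}({\bf 0})$ are the light quark and antiquark densities at the di-quark. If $n_{\bar q}({\bf 0})=2n_q({\bf 0})$, the terms with $C$ cancel in the mass sum rule of [14], as noted in [2]. The new operator does not cancel. It gives $\Delta m_T-\Delta m_\Xi=3C_0n_q({\bf 0})$, which is negative.

Expanded to fixed order, our result is

$$
\frac{C(\mu_s)}{C_{AW}(\mu_s)}=1+\frac{\alpha_S}{4\pi}\Big[13\ln\frac{3}{\alpha_S}-13\bar\ell+\frac12-2a_1-\frac89\beta_0\Big]. \tag{5.2}
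$$

For equal masses and $n_q=3$ the bracket is $13\ln(3/\alpha_S)-32.2$. At the value $\alpha_S=0.35$ adopted in [2] for bottom quarks, this lowers their 30 MeV estimate by 12%.

The smallness of that change is accidental. It is the sum of about $+0.5$ from the dipole loop and $-0.6$ from the wave-function. Moreover $\mu_*$ is only about 0.3 GeV, so the expansion is not under control for bottom quarks. For a hypothetical heavier quark with $\alpha_S=0.12$ and $n_q=3$, one has $\alpha_*\simeq0.22$. The three factors in eq. (4.11) are then about 1.56, 0.79 and 1.04, for an enhancement of roughly 30%.

## VI. The leading correction in $\Lambda_{QCD}/(m_Qv_{\rm rel}^2)$

The other small parameter enters through operators of one higher dimension. The leading ones come from two dipole vertices with both gluons external. The size of their anti-triplet part was estimated in [2]. Their coefficients follow from second order perturbation theory, as for quarkonium [15]:

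$$
\Delta{\cal L}=\frac{\langle r^2\rangle}{12E_B}\,S^\dagger\big[M^6_{-1}N^AN^B+\xi^2M^{\bar3}_{-1}\bar T^A\bar T^B\big]S\;g^2{\bf E}^A\cdot{\bf E}^B .
$$

Equation (2.5) gives $M^6_{-1}=33/70$ and $M^{\bar3}_{-1}=9/8$. In the anti-triplet the symmetrized color factors are

$$
N^{(A}N^{B)}=\tfrac12\delta^{AB}+\tfrac32d^{ABC}\bar T^C,\qquad \bar T^{(A}\bar T^{B)}=\tfrac16\delta^{AB}-\tfrac12d^{ABC}\bar T^C .
$$

So, at $\mu\sim\mu_*$ and to leading order in $\alpha_s$,

$$
\Delta{\cal L}=\frac{\mu_Qa_0^4}{2}\,S^\dagger\Big[\Big(\frac{33}{140}+\frac{3\xi^2}{16}\Big)\delta^{AB}+\Big(\frac{99}{140}-\frac{9\xi^2}{16}\Big)d^{ABC}\bar T^C\Big]S\;g^2{\bf E}^A\cdot{\bf E}^B. \tag{6.1}
$$

For equal masses only the sextet continuum contributes. Up to logarithms, eq. (6.1) is smaller than eq. (1.1) by $\Lambda_{QCD}/E_B$.

## VII. Concluding Remarks

We have calculated the direct coupling of light quarks to a heavy di-quark at next-to-leading order, with the logarithms of the relative velocity summed to next-to-leading accuracy. Together with eq. (6.1), this gives the first corrections to the result of [2] in both of its expansion parameters.

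Two features are absent from the tree level analysis. The color charge radius does not run at one loop until $\mu$ drops below the dipole excitation energies. And three-gluon exchange couples the di-quark to the light quark number, with opposite signs in baryons and tetraquarks. Going further would require the non-logarithmic two-loop matching at both scales, along with relativistic corrections to the bound state.
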